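\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gm}{\gamma}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
\textbf{\large THE FUNDAMENTAL SOLUTION OF GENERAL HAMILTON--JACOBI
EQUATIONS: A SHORT PROOF OF THE IMPLICIT VARIATIONAL PRINCIPLE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small\textsc{Abstract.} This paper concerns the equation
\[
\partial_tu+H(x,u,\partial_xu)=0
\]
on a closed manifold, with $H$ strictly convex and superlinear in the momentum
and Lipschitz in $u$. The variational principle of L.~Wang and J.~Yan defines its
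fundamental solution by an implicit minimization problem and identifies the
minimizers with characteristics. We give a short, self-contained proof. Wherever a
$C^2$ function touches the value function from below, the backward characteristic
stays on the graph of the value function. This yields a smooth minimizer directly,
without Tonelli's existence theorem or a regularity theory. Neither completeness of
the flow nor nondegeneracy of $\partial_p^2H$ is needed.
\end{quote}

\tableofcontents

\section{Introduction and main results}

Throughout, $M$ is a closed connected manifold with a Riemannian metric, $T>0$ is
fixed, and $H=H(x,u,p)$ is a $C^2$ function of $(x,p)\in T^*M$ and $u\in\R$. By a
\emph{characteristic} of the Hamilton--Jacobi equation
\begin{equation}\label{hj}
\partial_tu+H(x,u,\partial_xu)=0
\end{equation}
we mean a solution $Z=(X,U,P)$ of
\begin{equation}\label{ch}
\dot X=H_p,\qquad \dot U=\langle P,H_p\rangle-H,\qquad \dot P=-H_x-H_uP.
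\end{equation}

When $H$ does not depend on $u$, the link between \eqref{hj} and \eqref{ch} is the
minimal action, on which weak KAM theory is built (see \cite{F}). L.~Wang and
J.~Yan \cite[Theorem 1.1]{WY} found its analogue for Hamiltonians that are
Lipschitz in $u$. They construct it by an iteration that uses Tonelli's theorem at
each stage, and prove regularity of minimizers with local fields of
characteristics and completeness of the flow. In \cite{WY2}, a truncation of the
Lagrangian and a passage to the limit are added to handle the singularity at $t=0$.
K.~Wang, L.~Wang and J.~Yan \cite{WWY} obtained the principle without completeness,
for $C^3$ Hamiltonians and Lipschitz curves (see \cite[Proposition 1.1]{WWY2}).

A second proof comes from Herglotz' variational problem. It is due to Cannarsa,
Cheng, K.~Wang and Yan \cite{CCWY}, and a growth restriction was removed in their
work with Jin \cite{CCJWY}. It needs no iteration. An absolutely continuous
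minimizer is found by weak compactness and lower semicontinuity. An Erdmann
condition is then derived from a generalized du Bois-Reymond lemma, and it leads to
a Lipschitz bound and finally to the Euler--Lagrange equation.

In both proofs, much of the work goes into producing a minimizer of low regularity
and showing that it is smooth. The present paper removes these two steps. We start
from a suitable characteristic and show that it minimizes. The hypotheses of
\cite{WY} are the following.
\begin{itemize}
\item[\textbf{(H1)}] \textbf{Convexity}: $p\mapsto H(x,u,p)$ is strictly convex.
\item[\textbf{(H2)}] \textbf{Superlinearity}: $H(x,u,p)/|p|\to+\infty$ as
$|p|\to\infty$, uniformly for $(x,u)$ in compact sets.
\item[\textbf{(H3)}] \textbf{Completeness}: solutions of \eqref{ch} exist for all
time.
\item[\textbf{(H4)}] \textbf{Lipschitz condition}: $|H_u|\le\lambda$ for some
constant $\lambda$.
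\end{itemize}
We shall not use (H3). The Lagrangian is
\[
L(x,u,v):=\max_{p\in T_x^*M}\{\langle p,v\rangle-H(x,u,p)\}.
\]
An absolutely continuous curve $\gm:[a,b]\to M$ is called \emph{admissible} if
$L(\gm,0,\dot\gm)$ is integrable. For any other absolutely continuous curve,
$\int L(\gm,f,\dot\gm)=+\infty$ for every integrable function $f$, and we give such
a curve the action $+\infty$. Remark \ref{conv} shows why this convention has to be
made.

\begin{Theorem}\label{main}
Assume \textup{(H1)}, \textup{(H2)} and \textup{(H4)}, and let $x_0\in M$,
$u_0\in\R$. Exactly one continuous function $h=h_{x_0,u_0}$ on $M\times(0,T]$
satisfies
\begin{equation}\label{imp}
h(x,t)=u_0+\inf_{\substack{\gm(0)=x_0\\ \gm(t)=x}}
\int_0^tL\big(\gm(s),h(\gm(s),s),\dot\gm(s)\big)\,ds,
\end{equation}
where $\gm$ ranges over absolutely continuous curves. The infimum is attained. For
every curve $\gm$ attaining it, there is a characteristic on $[0,t]$ with $X=\gm$,
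$U(0)=u_0$ and $U(s)=h(\gm(s),s)$ for $0<s\le t$. Furthermore,
\begin{equation}\label{min}
h(x,t)=\min\big\{U(t):(X,U,P)\in\mathcal S_{x_0,u_0}^{x,t}\big\},
\end{equation}
where $\mathcal S_{x_0,u_0}^{x,t}$ consists of the characteristics on $[0,t]$ with
$X(0)=x_0$, $U(0)=u_0$ and $X(t)=x$.
\end{Theorem}

The proof uses Legendre duality, the inverse function theorem and basic facts about
ordinary differential equations. It involves no compactness in a space of curves,
and $L$ is never differentiated. We define $h$ as the Herglotz infimum, as in
\cite{CCWY}, and consider the $1$-jets of $C^2$ functions that touch $h(\cdot,t)$
from below. The main point is that these jets are preserved by the backward flow of
\eqref{ch}, and that this can be proved before any minimizer is known to exist
(Lemmas \ref{open} and \ref{closed}).

Several ingredients are borrowed. The time change in Lemma \ref{lip} is a classical
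device for autonomous problems (see \cite{AAB}, and \cite{BM} for value functions),
and it also appears in \cite{CCWY,CCJWY}. Testing a value function only from below
is an idea of Barron and Jensen \cite{BJ}. Lemma \ref{closed} is a variant of a
result of Cannarsa, Frankowska and Scarinci \cite[Theorem 3.1]{CFS}, who propagate
proximal subgradients along a trajectory already known to be optimal. The relation
between limiting gradients and optimal trajectories is also known in control theory
\cite[Theorem 7.3.10]{CS}. Comparison with a classical solution and the cutting of
corners are standard in the calculus of variations (see \cite{F}), and Gronwall's
inequality is used much as in \cite{WY}. For Hamiltonians independent of $u$, other
ways around Tonelli's theorem were given by Bernard \cite{Be}, using generating
functions, and by Soga \cite{So}, using discretization.

\section{Preliminaries}

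This section collects three elementary estimates and the short-time method of
characteristics.

\subsection{Admissible curves and trajectories}

By (H1), (H2) and (H4), the function $L$ is finite, continuous and
$\lambda$-Lipschitz in $u$. Fenchel's inequality reads
\begin{equation}\label{fen}
\langle p,v\rangle\le L(x,u,v)+H(x,u,p).
\end{equation}
Given $(x,u,v)$, equality holds for exactly one $p$, which is characterized by
$v=H_p(x,u,p)$. With $C_k:=\max\{|H(x,0,p)|:x\in M,\ |p|\le k\}$, it follows that
\begin{equation}\label{sup}
L(x,u,v)\ge k|v|-C_k-\lambda|u|\qquad(k\ge0).
\end{equation}

\begin{Definition}
A \emph{lift} of an admissible curve $\gm$ is an absolutely continuous function $w$
with $\dot w=L(\gm,w,\dot\gm)$ almost everywhere. The pair $(\gm,w)$ is called a
\emph{trajectory}.
\end{Definition}

The right side of this equation is integrable in time and $\lambda$-Lipschitz in
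$w$. Hence each initial value determines a unique lift on the whole interval, the
lift depends continuously on that value, and distinct lifts of one curve never
meet. By the equality case of \eqref{fen}, the part $(X,U)$ of a characteristic is
a trajectory.

We use Gronwall's inequality in the following form, where $r^\pm:=\max\{\pm r,0\}$.

\begin{Lemma}\label{gron}
Let $F$ be continuous on $[a,b]$, with $b-a\le T$, and let $c\ge0$. If
$F(s')-F(s)\le c+\lambda\int_s^{s'}|F|$ whenever $s<s'$, then
\[
F(b)\le e^{\lambda T}\big(F(a)^++c\big),\qquad
F(a)\ge-e^{\lambda T}\big(F(b)^-+c\big).
\]
\end{Lemma}

\begin{proof}
For the first bound we may assume $F(b)>0$. Let $a'$ be the last zero of $F$, or
$a'=a$ if there is none. On $[a',b]$ we have
$0\le F(s)\le F(a)^++c+\lambda\int_{a'}^sF$, and the usual Gronwall inequality
applies. The second bound is the first one for $s\mapsto-F(-s)$.
\end{proof}

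Let $(\gm,w)$ be a trajectory on $[a,b]\subset[0,T]$. Applying the lemma to
$\pm(w-w(a))$, and to $-w$ with the help of \eqref{sup}, we get for $s\in[a,b]$
\begin{gather}
|w(s)-w(a)|\le e^{\lambda T}\int_a^b|L(\gm,w(a),\dot\gm)|,\label{osc}\\
-e^{\lambda T}\big(w(a)^-+C_0T\big)\le w(s)\le e^{\lambda T}\big(w(b)^++C_0T\big).
\label{height}
\end{gather}
Integration of \eqref{sup} gives
\begin{equation}\label{length}
k\int_a^b|\dot\gm|\le w(b)-w(a)+\big(C_k+\lambda\max|w|\big)(b-a).
\end{equation}

\subsection{Classical solutions}

The next lemma is classical. We include the proof because $H$ is only $C^2$.

\begin{Lemma}\label{class}
Let $\phi\in C^2(M)$ and $t\in\R$, and let $Z_y$ be the characteristic with
$Z_y(t)=(y,\phi(y),d\phi(y))$. There are $\ep>0$ and a $C^1$ solution $S$ of
\eqref{hj} on $M\times(t-\ep,t+\ep)$ such that, for $|s-t|<\ep$, the map
$y\mapsto X_y(s)$ is a diffeomorphism of $M$, the function $S(\cdot,s)$ is $C^2$,
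and
\[
U_y(s)=S(X_y(s),s),\qquad P_y(s)=\partial_xS(X_y(s),s).
\]
\end{Lemma}

\begin{proof}
Since $M$ is compact, $Z_y(s)$ is defined and $C^1$ in $(y,s)$ for $s$ near $t$.
The map $y\mapsto X_y(s)$ is then $C^1$-close to the identity, so it is a
diffeomorphism, and the first formula defines a $C^1$ function $S$. The form
$\alpha=d_yU-P\,d_yX$ vanishes at $s=t$, and \eqref{ch} gives
\[
\dot\alpha=d_y\big(\langle P,\dot X\rangle-H\big)-\dot P\,d_yX-P\,d_y\dot X
=-H_u\,\alpha .
\]
Thus $\alpha\equiv0$. This is the second formula, and it shows that $\partial_xS$
is $C^1$. Differentiating the first formula in $s$ now yields $\partial_tS=-H$.
\end{proof}

\section{Variational principle}

We prove Theorem \ref{main} in four steps. First we define $h$ explicitly and show
that it is locally Lipschitz. Next we find a characteristic on its graph through
each point, which gives \eqref{imp} and \eqref{min}. The third step shows that all
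minimizers are characteristics, and the last one proves uniqueness.

\subsection{Construction of the fundamental solution}

For $(x,t)\in M\times(0,T]$, set
\begin{equation}\label{def}
h(x,t):=\inf\big\{w(t):(\gm,w)\text{ is a trajectory},\
\gm(0)=x_0,\ w(0)=u_0,\ \gm(t)=x\big\}.
\end{equation}
By \eqref{height}, $h$ is bounded below. By \eqref{osc} applied to minimizing
geodesics, it is bounded above on $M\times[\tau,T]$ for each $\tau>0$. We say that a
trajectory \emph{lies on the graph} if $w(s)=h(\gm(s),s)$ at all positive times of
its interval.

Every trajectory on $[a,b]\subset(0,T]$ obeys the dynamic programming rule
\begin{equation}\label{dp}
h(\gm(a),a)<w(a)\ \Longrightarrow\ h(\gm(b),b)<w(b),
\quad\text{and likewise with $\le$.}
\end{equation}
Indeed, in the strict case some trajectory from $(x_0,u_0)$ reaches $\gm(a)$ at
time $a$ with a value below $w(a)$. Continued along $\gm$, it stays below $w$,
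since lifts do not meet. The weak case follows by approximating $w$ from above by
other lifts.

\begin{Lemma}\label{lip}
The function $h$ is Lipschitz on $M\times[\tau,T]$ for every $\tau\in(0,T]$.
\end{Lemma}

\begin{proof}
Here $C$ denotes constants depending only on $M$, $H$, $u_0$, $\tau$ and $T$. As
$h$ is bounded on $M\times[\tau,T]$, it suffices to compare points $(x,t)$ and
$(x',t')$ with $0<\delta:=d(x,x')+|t-t'|\le\tau/4$. Choose $(\gm,w)$ in \eqref{def}
with $w(t)\le h(x,t)+\delta$. By \eqref{height} and \eqref{length}, $|w|\le C$ and
$\int_0^t|\dot\gm|\le C$. Hence $|\dot\gm|\le2C/\tau$ on a set of measure at least
$\tau/2$. Let $E$ be a subset of it of measure $2\delta$.

Run through $\gm$ at double speed on $E$. That is, take the admissible curve
$\gm\circ\theta^{-1}$, where $\theta(s)=s-\frac12|E\cap[0,s]|$. It reaches $x$ at
time $t-\delta$. Let $\tilde w$ be its lift from $u_0$ and put
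$z=\tilde w\circ\theta$. Then $\dot z=\frac12L(\gm,z,2\dot\gm)$ on $E$ and
$\dot z=L(\gm,z,\dot\gm)$ elsewhere, so
\[
|\dot z-\dot w|\le\lambda|z-w|+C\,\mathbf 1_E\quad\text{a.e.}
\]
Lemma \ref{gron} gives $|z(t)-w(t)|\le C\delta$. The time left until $t'$ lies
between $d(x,x')$ and $2\delta$. We spend it on a geodesic from $x$ to $x'$ of
speed at most $1$, which by \eqref{osc} changes the lift by at most $C\delta$. Thus
$h(x',t')\le h(x,t)+C\delta$, and the two points can be exchanged.
\end{proof}

\begin{Lemma}\label{dom}
Every admissible curve $\gm$ on $[a,b]\subset(0,T]$ satisfies
\begin{equation}\label{domi}
h(\gm(b),b)-h(\gm(a),a)\le\int_a^bL\big(\gm(s),h(\gm(s),s),\dot\gm(s)\big)\,ds.
\end{equation}
Every admissible curve $\gm$ on $[0,t]$ with $\gm(0)=x_0$ satisfies
\begin{equation}\label{dom0}
h(\gm(t),t)\le u_0+\int_0^tL\big(\gm(s),h(\gm(s),s),\dot\gm(s)\big)\,ds,
\end{equation}
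the integrand being integrable. Equality holds in \eqref{dom0} if and only if
$\gm$, with its lift from $u_0$, lies on the graph.
\end{Lemma}

\begin{proof}
Write $f(s)=h(\gm(s),s)$. Given a partition $(s_i)$ of $[a,b]$, let $w_i$ be the
lift on $[s_i,s_{i+1}]$ with $w_i(s_i)=f(s_i)$. By \eqref{dp},
$f(s_{i+1})\le w_i(s_{i+1})$, and so
\[
f(b)-f(a)\le\sum_i\int_{s_i}^{s_{i+1}}L(\gm,w_i,\dot\gm)
\le\int_a^bL(\gm,f,\dot\gm)+\lambda T\max_i\sup|w_i-f|.
\]
The last term tends to $0$ with the mesh, by \eqref{osc} and the uniform continuity
of $f$. This proves \eqref{domi}.

Now let $\gm(0)=x_0$ and let $w$ be the lift from $u_0$. Since $\inf h\le f\le w$,
the function $W(s)=u_0+\int_0^sL(\gm,f,\dot\gm)$ is well defined. By \eqref{domi},
$W-f$ is nondecreasing, and $W-f\ge W-w\to0$ as $s\to0$. Hence $W\ge f$, which is
\eqref{dom0}. If $W(t)=f(t)$, then $W=f$ on $(0,t]$, so $W$ is a lift and $f=w$.
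Conversely, $f=w$ implies $W=w=f$.
\end{proof}

\subsection{Characteristics and the fundamental solution}

Let $J_t$ be the set of triples $(x,\phi(x),d\phi(x))$, where $\phi$ is $C^2$ near
$x$, $\phi\le h(\cdot,t)$ near $x$, and $\phi(x)=h(x,t)$. In a chart,
$(x,u,p)\in J_t$ means that $u=h(x,t)$ and that, for some $C$ and all $y$ near $x$,
\begin{equation}\label{prox}
h(y,t)\ge u+\langle p,y-x\rangle-C|y-x|^2.
\end{equation}
Let $\rho_x\ge0$ be a smooth function on $M$ that vanishes only at $x$. We may
always assume that $\phi\in C^2(M)$ and $\phi<h(\cdot,t)$ away from $x$: replace
$\phi$ by $\chi\phi+(1-\chi)\min h(\cdot,t)-\rho_x$, where $\chi$ is a cutoff
function equal to $1$ near $x$.

The next two lemmas are the open and closed halves of a continuation argument.

\begin{Lemma}\label{open}
If a characteristic satisfies $Z(t)\in J_t$, then $Z(s)\in J_s$ for all $s<t$ close
to $t$.
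\end{Lemma}

\begin{proof}
Let $x=X(t)$ and choose $\phi\in C^2(M)$ as above. Take $S$, $Z_y$ and $\ep<t$ from
Lemma \ref{class}, so that $Z=Z_x$. Fix $s\in(t-\ep,t)$ and put
$m=h(\cdot,s)-S(\cdot,s)$.

We have $U_y(t)\le h(y,t)$, strictly if $y\ne x$. By \eqref{dp} it follows that
$U_y(s)\le h(X_y(s),s)$, strictly if $y\ne x$. So $m\ge0$, and $m$ can vanish only
at $X(s)$.

Given $\eta>0$, choose $(\gm,w)$ in \eqref{def} with $w(t)\le h(x,t)+\eta$, and set
$F(\tau)=S(\gm(\tau),\tau)-w(\tau)$ on $[s,t]$. By \eqref{hj} and \eqref{fen},
\[
\dot F\le L(\gm,S,\dot\gm)-L(\gm,w,\dot\gm)\le\lambda|F|\quad\text{a.e.}
\]
Since $F(t)\ge-\eta$ and $h(\gm(s),s)\le w(s)$, Lemma \ref{gron} gives
\[
m(\gm(s))\le-F(s)\le e^{\lambda T}\eta.
\]
Hence the continuous function $m$ has minimum $0$ on $M$. It must vanish at $X(s)$,
so $S(\cdot,s)$ touches $h(\cdot,s)$ from below there. Its $1$-jet at that point is
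$Z(s)$.
\end{proof}

\begin{Lemma}\label{closed}
Let $Z$ be a characteristic on $[a,b]$, where $0<a<b\le T$. If $Z(s)\in J_s$ for
$a<s\le b$, then $Z(a)\in J_a$.
\end{Lemma}

\begin{proof}
By continuity, $U(a)=h(X(a),a)$. After decreasing $b$ we can work in one chart. For
$y$ near $X(a)$, put $r=|y-X(a)|$ and solve the first two equations of \eqref{ch}
with the momentum prescribed to be $P(s)$:
\[
\dot\gm=H_p(\gm,w,P),\qquad \dot w=\langle P,\dot\gm\rangle-H(\gm,w,P),\qquad
\gm(a)=y,\quad w(a)=h(y,a).
\]
The pair $(X,U)$ solves the same $C^1$ system, and by Lemma \ref{lip} the initial
values differ by $O(r)$. So for small $r$ the solution exists on $[a,b]$ and stays
within $O(r)$ of $(X,U)$. Let
\[
D=w-U-\langle P,\gm-X\rangle.
\]
The pair $(\gm,w)$ is a trajectory, by the equality case of \eqref{fen}. Hence
$w(b)\ge h(\gm(b),b)$ by \eqref{dp}, and \eqref{prox} at time $b$ gives
$D(b)\ge-Cr^2$. By \eqref{ch} and Taylor's formula, with the derivatives of $H$
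evaluated at $Z$,
\[
\dot D=H(X,U,P)-H(\gm,w,P)+\langle H_x+H_uP,\gm-X\rangle=-H_uD+O(r^2).
\]
Lemma \ref{gron} now gives $D(a)\ge-C'r^2$, with $C'$ independent of $y$. This is
\eqref{prox} for $Z(a)$.
\end{proof}

\begin{Lemma}\label{exist}
For every $(x,t)\in M\times(0,T]$, some characteristic in
$\mathcal S_{x_0,u_0}^{x,t}$ lies on the graph.
\end{Lemma}

\begin{proof}
First note that a characteristic lying on the graph over $(a,t]$, with $0\le a<t$,
extends to time $a$. Indeed, $U$ is bounded below because $h$ is, and above by
\eqref{height}. Also $H(Z)$ is bounded, since $\frac{d}{ds}H(Z)=-H_uH(Z)$. By (H2),
$Z$ stays in a compact set.

Suppose that $Z(t)\in J_t$. By Lemma \ref{open}, there is a smallest $a\in[0,t)$
such that $Z(s)$ is defined and belongs to $J_s$ for all $s\in(a,t]$. Then $Z$
extends to time $a$. If $a>0$, Lemmas \ref{closed} and \ref{open} contradict the
choice of $a$. So $Z$ is defined on $[0,t]$ and lies on the graph.

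Now let $x$ be arbitrary, and let $x_n$ minimize $h(\cdot,t)+n\rho_x$ on $M$. Then
$x_n\to x$ and
\[
\big(x_n,\,h(x_n,t),\,-n\,d\rho_x(x_n)\big)\in J_t.
\]
The covectors are bounded by the Lipschitz constant of $h(\cdot,t)$, so a
subsequence of these triples converges. Let $Z$ be the characteristic through the
limit at time $t$. Then $X(t)=x$. By continuous dependence, $Z$ lies on the graph
at all times in $(0,t]$ at which it is defined. By the first paragraph it is
therefore defined on $[0,t]$.

It remains to find $X(0)$ and $U(0)$. Apply \eqref{height} and \eqref{length} to
trajectories approaching the infimum $h(X(s),s)=U(s)$. This gives
\[
k\,d(x_0,X(s))\le U(s)-u_0+(C_k+\lambda B)s,
\]
with $B$ independent of $s\in(0,t]$ and $k\ge0$. Letting $s\to0$, we obtain
$k\,d(x_0,X(0))\le U(0)-u_0$ for all $k\ge0$. Hence $X(0)=x_0$ and $U(0)\ge u_0$.
Finally, the lift $w$ of $X$ from $u_0$ satisfies $w(s)\ge h(X(s),s)=U(s)$ for
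$s>0$, so $U(0)\le u_0$.
\end{proof}

Lemmas \ref{dom} and \ref{exist} show that $h$ satisfies \eqref{imp} and that the
infimum there is attained. Every element of $\mathcal S_{x_0,u_0}^{x,t}$ competes
in \eqref{def}, so Lemma \ref{exist} also gives \eqref{min}.

\subsection{Calibrated curves and characteristics}

A curve attaining the infimum in \eqref{imp} is called \emph{calibrated}. By Lemma
\ref{dom}, such a curve with its lift from $u_0$ lies on the graph.

\begin{Lemma}\label{cal}
Let $\gm:[0,t]\to M$ be calibrated and let $w$ be its lift from $u_0$. Then
$(\gm,w)=(X,U)$ for a characteristic on $[0,t]$.
\end{Lemma}

\begin{proof}
Fix $a\in(0,t)$, and let $Z_1\in\mathcal S_{x_0,u_0}^{\gm(a),a}$ lie on the graph.
Let $b\in(a,t]$. Apply Lemma \ref{exist} with the initial point $(\gm(a),w(a))$ and
time shifted by $a$. Since $(\gm,w)|_{[a,b]}$ competes in that problem, we obtain a
characteristic $Z_2$ on $[a,b]$ with
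\[
X_2(a)=\gm(a),\quad U_2(a)=w(a),\quad X_2(b)=\gm(b),\quad
U_2(b)\le w(b)=h(\gm(b),b).
\]
By \eqref{dp}, $Z_2$ lies on the graph too.

We claim that $P_1(a)=P_2(a)$. Put $v_i=\dot X_i(a)$, $v=\frac12(v_1+v_2)$ and
$\ell=L(\gm(a),w(a),\cdot)$. In a chart, apply \eqref{domi} to the affine segment
from $X_1(a-\ep)$ to $X_2(a+\ep)$ on $[a-\ep,a+\ep]$. The left side is
$U_2(a+\ep)-U_1(a-\ep)$. Dividing by $\ep$ and letting $\ep\to0$, we find
\[
\ell(v_1)+\ell(v_2)\le2\ell(v).
\]
Let $p$ give equality in \eqref{fen} for $v$. The last inequality forces the same
$p$ to give equality for both $v_1$ and $v_2$. Hence $P_1(a)=p=P_2(a)$.

Thus $Z_2$ is the continuation of $Z_1$, whatever $b$ is. So $Z_1$ extends to
$[0,t]$, and $(X_1,U_1)=(\gm,w)$ on $[a,t]$. Since $H_p$ is injective in $p$, the
point $Z_1(t)$ is determined by $\gm(t)$, $w(t)$ and $\dot\gm(t)$. Therefore $Z_1$
does not depend on $a$, and we let $a\to0$.
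\end{proof}

\subsection{Uniqueness of the fundamental solution}

We assume nothing about the behavior of a solution of \eqref{imp} as $t\to0$. If
its integral is undefined along some curves, those curves are left out of the
infimum.

\begin{Lemma}\label{uniq}
If $g\in C(M\times(0,T])$ satisfies \eqref{imp}, then $g=h$.
\end{Lemma}

\begin{proof}
Call an admissible curve starting from $x_0$ at time $0$ a \emph{competitor} if
$L(\gm(s),g(\gm(s),s),\dot\gm(s))$ is integrable. Since $g$ is finite, competitors
exist and the infimum may be restricted to them. Appending a given curve to almost
minimizing competitors shows that $g$ satisfies \eqref{domi}.

We first prove $h\le g$. Let $\gm$ be a competitor within $\eta$ of the infimum for
$g(x,t)$, and put $W(s)=u_0+\int_0^sL(\gm,g(\gm,\cdot),\dot\gm)$. The function
$W(s)-g(\gm(s),s)$ is nonnegative by \eqref{imp} and nondecreasing by \eqref{domi},
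so its values lie in $[0,\eta]$. The lift $w$ of $\gm$ from $u_0$ thus satisfies
$\dot w-\dot W\le\lambda|w-W|+\lambda\eta$. By Lemma \ref{gron},
\[
h(x,t)\le w(t)\le g(x,t)+\eta+\lambda Te^{\lambda T}\eta,
\]
and we let $\eta\to0$.

For the reverse inequality, \eqref{domi} and Lemma \ref{gron} give
\begin{equation}\label{comp}
g(\gm(b),b)-w(b)\le e^{\lambda T}\big(g(\gm(a),a)-w(a)\big)^+
\end{equation}
for every trajectory on $[a,b]\subset(0,T]$. Let $Z$ be given by Lemma \ref{exist}
and let $b\in(0,t)$. Fix any competitor $\sigma$. By \eqref{imp},
$\limsup_{a\to0}g(\sigma(a),a)\le u_0$. For small $a$, a minimizing geodesic from
$\sigma(a)$ to $X(b)$, parametrized on $[a,b]$, has speed at most $1+\max|\dot X|$.
Apply \eqref{osc} and \eqref{comp} to its lift with $w(a)=u_0$, and let $a\to0$. We
get
\[
g(X(b),b)\le u_0+Cb,
\]
with $C$ independent of $b$. Now apply \eqref{comp} to $(X,U)$ on $[b,t]$ and let
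$b\to0$. This gives $g(x,t)\le U(t)=h(x,t)$.
\end{proof}

The proof of Theorem \ref{main} is complete. The theorem also holds, with the same
$h$, if \eqref{imp} is taken over Lipschitz or piecewise $C^1$ curves as in
\cite{WWY,WY2}. Indeed, the minimizers are $C^1$, and \eqref{comp} was used only
along $C^1$ curves.

\begin{Remark}\label{conv}
The convention on non-admissible curves is not stated in \cite{WY}. It matters only
when $h(\gm(s),s)$ fails to be integrable at $s=0$, and without it \eqref{imp} and
\eqref{min} can be incompatible. On $M=\R/2\pi\mathbb Z$, take
\[
H=p\operatorname{arsinh}p-\sqrt{1+p^2}+u,\qquad L=\cosh v-u,\qquad x_0=0,\quad u_0=0.
\]
Conditions (H1)--(H4) hold. The lift from $0$ is
$w(s)=\int_0^se^{\tau-s}\cosh\dot\gm(\tau)\,d\tau$. Jensen's inequality and
comparison with a straight line give
\[
se^{-s}\cosh(x/s)\le h(x,s)\le s\cosh(x/s)\qquad(0\le x\le\pi).
\]
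Along the non-admissible curve $\gm(s)=\sqrt s$, $0\le s\le1$, the integrand in
\eqref{imp} is at most $\cosh(1/(2\sqrt s))-se^{-s}\cosh(1/\sqrt s)$, and its
integral is $-\infty$.

It would not be enough to discard divergent integrals. In the region
$\sqrt s\le x\le\frac32\sqrt s$ we have $\operatorname{arcosh}h(x,s)\sim x/s$ as
$s\to0$. This speed is $O(s^{-1/2})$ and exceeds the speeds of both boundary
curves. On a short interval $(0,\eta]$ we can therefore replace $\gm$ by an
absolutely continuous curve that zigzags between the boundaries at this speed. The
integrand then vanishes on $(0,\eta]$, so the integral is finite, and it tends to
$-\infty$ as $\eta\to0$.
\end{Remark}

\end{document}
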